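# A short proof of the finite-time photoacoustic inversion formula of Dreier and Haltmeier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier and Haltmeier gave a back-projection formula that recovers the initial value of an even-dimensional wave, up to an explicit integral operator, from its Neumann trace on a convex surface over a finite time interval. We give a short proof that uses only textbook facts. The earlier infinite-time formula is proved along the way, and the formulas for Dirichlet and mixed data follow from the same computation. We also correct an index in the printed kernel and show that the correction is necessary.

## 1. Introduction

### The theorem

Let $n=2m+2\ge 2$ be even. Let $\Omega\subset\mathbb R^n$ be a bounded convex domain with smooth boundary, outer unit normal $\nu$ and diameter $D$. Write $S$ for the unit sphere. For real $g\in C_c^\infty(\Omega)$, let $u_g$ be the solution of
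$$\partial_t^2u=\Delta u\ \text{ in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=g,\qquad \partial_tu(\cdot,0)=0 .$$

For $0<c<T<\infty$ and $t>0$, put $\beta=\sqrt{|t^2-c^2|}$ and $\tau=\sqrt{(T^2-t^2)_+}$. Define
$$
k_T(c,t)=\begin{cases}\dfrac1{\pi\beta}\log\dfrac{\tau-\beta}{\tau+\beta},&t<c,\\[2ex] \dfrac2{\pi\beta}\arctan\dfrac\tau\beta,&t>c,\end{cases}
\qquad
k_\infty(c,t)=\begin{cases}0,&t<c,\\[1ex] 1/\beta,&t>c.\end{cases}\tag{1}
$$
Both kernels are set to $0$ at $t=c$. Note that $k_T(c,t)=0$ for $t\ge T$. For boundary data $\varphi(y,t)$, define the time filter
$$
Q_T\varphi(y,c)=\frac{2(-1)^m}{(2\pi)^{n/2}}\int_0^Tk_T(c,t)\,(\partial_tt^{-1})^m\varphi(y,t)\,dt .
$$
The constant $(2\pi)^{n/2}$ is written $\omega_n\gamma_n$ in [1].

Let $A(\theta,s)$ be the $(n-1)$-volume of the section $\{y\in\Omega:\theta\cdot y=s\}$, and let $HA(\theta,s)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{A(\theta,p)}{s-p}\,dp$ be its Hilbert transform. By convexity, every hyperplane that meets $\Omega$ is transversal to $\partial\Omega$. Hence $A$ and $HA$ are smooth on the open set
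$$U=\{(\theta,\theta\cdot x):\theta\in S,\ x\in\Omega\}.$$
The remainder operator of [1], defined in [2, 5], is
$$
K_\Omega f(x)=\frac{(-1)^m}{2^{n+1}\pi^{n-1}}\int_\Omega(\partial_s^nHA)\Big(\frac{z-x}{|z-x|},\frac{|z|^2-|x|^2}{2|z-x|}\Big)\frac{f(z)\,dz}{|z-x|^{n-1}} .\tag{2}
$$

**Theorem 1** ([1, Theorem 3.1]). *Let $f\in C_c^\infty(\Omega)$, $u=u_f$ and $D\le T\le\infty$. Then for every $x\in\Omega$,*
$$
f(x)=\int_{\partial\Omega}Q_T\partial_\nu u\,(y,|x-y|)\,d\sigma(y)-K_\Omega f(x).
$$

**A correction.** In [1] the numerator inside the arctangent is printed as $\sqrt{T^2-c^2}$, whereas (1) has $\sqrt{T^2-t^2}$. The slip arises in [1, Lemma 7.7], where the substitution $u=\sqrt{x^2-d^2}$ is made but the limits are computed from $\sqrt{x^2-c^2}$. It is repeated in [8, (2.6)]. With the printed kernel the formula is false, as we prove in Section 4. Apart from this repair, Theorem 1 for finite $T$ is exactly the statement of [1].

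### Previous work

The only earlier proof I know is that of [1]. It has two layers.

1. The case $T=\infty$ is quoted from [2] (from [3] when $n=2$). In [2] it is derived from a bilinear Green identity for two waves. Evaluating the interior term of that identity takes a chain of lemmas and a double approximation.
2. The infinite-time formula is converted into a principal-value formula for spherical means [1, Theorem 3.2 and Lemma 7.6]. Abel inversion is inserted. The principal value is then exchanged with the time integral by splitting into three regions and estimating each [1, Lemmas 7.7 and 7.8].

Abel inversion was used earlier by Finch, Haltmeier and Rakesh [4] to obtain a finite-time formula for Dirichlet data on a circle. The operator $K_\Omega$ comes from the work on Dirichlet data of Natterer [6] for $n=3$ and Haltmeier [5] for general $n$. From that work I borrow the observation that $|z-y|^2-|x-y|^2$ is affine in $y$. Complex regularization of kernels of this type is used by Palamodov [7].

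### What is new

Each layer is replaced by a direct calculation.

- **Finite time (Steps 1 and 2).** The difference $k_\infty-k_T$ is an absolutely convergent superposition of the Abel kernels $(r^2-t^2)_+^{-1/2}$ with $r>T$. Each of these annihilates the data. This replaces the whole second layer, and no principal value arises.
- **Infinite time (Steps 3 and 4).** In polar coordinates about $x$, the filtered data become a superposition of plane waves in $y$. The divergence theorem turns the normal derivative into the radial derivative of $f$. One integration by parts then produces both $f(x)$ and $K_\Omega f(x)$.

No result of [1]–[8] is used. Besides calculus, we need the solution formula for the wave equation, Plemelj's formula for the boundary values of a Cauchy integral, and the fact that the Poisson kernel is an approximate identity.

## 2. Proof of Theorem 1

### Step 1. An identity at a single detector

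Fix $g\in C_c^\infty(\Omega)$ and $y\in\partial\Omega$. Put
$$v(t)=(\partial_tt^{-1})^mu_g(y,t),\qquad h(s)=\tfrac12s^{(n-2)/2}\int_Sg(y+\sqrt s\,\theta)\,d\theta .$$
Then $h\in C_c^\infty((0,D^2))$, and polar coordinates give
$$\int g(z)\,\phi(|z-y|^2)\,dz=\int_0^\infty h(s)\phi(s)\,ds$$
for locally integrable $\phi$.

Let $I\phi(s)=\int_0^s\phi(p)(s-p)^{-1/2}dp$. On smooth functions vanishing near $0$, the convolution $I$ commutes with differentiation. It also satisfies $I^2\phi'=\pi\phi$, because $\int_p^s((s-q)(q-p))^{-1/2}dq=\pi$.

The solution formula for the wave equation [9, §2.4.1] is
$$u_g(y,t)=(2\pi)^{-n/2}\,\partial_t(t^{-1}\partial_t)^m\int_{|z-y|<t}\frac{g(z)\,dz}{\sqrt{t^2-|z-y|^2}} .$$
The integral equals $Ih(t^2)$, and $t^{-1}\partial_t=2\partial_s$ for $s=t^2$. With $\alpha=2^{n-2}(2\pi)^{-n/2}$, we get
$$
v(t)=2\alpha t\,(Ih^{(n-1)})(t^2),\qquad\text{hence}\qquad\int_0^r\frac{v(t)\,dt}{\sqrt{r^2-t^2}}=\pi\alpha\,h^{(n-2)}(r^2).\tag{3}
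$$
For large $s$ we have $Ih^{(n-1)}(s)=(Ih)^{(n-1)}(s)=O(s^{1/2-n})$. Thus $|v(t)|\le C(1+t)^{-2}$, with $C$ independent of $y\in\partial\Omega$.

Let $R\ge0$ and $w\in\mathbb C\setminus[R^2,\infty)$. Multiply the second identity in (3) by $\frac2\pi\frac r{r^2-w}$ and integrate over $r>R$. Exchanging the integrals and substituting $q=\sqrt{r^2-t^2}$ gives
$$
\int_0^\infty v(t)\left[\frac2\pi\int_{\sqrt{(R^2-t^2)_+}}^\infty\frac{dq}{q^2+t^2-w}\right]dt=\alpha\int_{R^2}^\infty\frac{h^{(n-2)}(s)}{s-w}\,ds .\tag{4}
$$
Fubini's theorem applies because $\int_0^r|v(t)|(r^2-t^2)^{-1/2}dt\le C'/(1+r)$, as one sees by splitting at $t=r/2$.

### Step 2. The end time does not matter

Let $D\le T<\infty$ and $0<c<T$. Take $R=T$ and $w=c^2$ in (4). The right side vanishes, since $h=0$ on $[D^2,\infty)$. The bracket on the left is
$$
\frac2\pi\int_\tau^\infty\frac{dq}{q^2-\beta^2}=\frac1{\pi\beta}\log\frac{\tau+\beta}{\tau-\beta}\qquad(t<c),
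$$
$$
\frac2\pi\int_\tau^\infty\frac{dq}{q^2+\beta^2}=\frac1\beta-\frac2{\pi\beta}\arctan\frac\tau\beta\qquad(t>c).
$$
In both cases it equals $k_\infty(c,t)-k_T(c,t)$. Therefore
$$Q_Tu_g(y,c)=Q_\infty u_g(y,c).\tag{5}$$

We have $\partial_\nu u_f=\sum_j\nu_j\,u_{\partial_jf}$, and $0<|x-y|<D$ for $x\in\Omega$. So (5) already deduces Theorem 1 from the infinite-time formula that [1] takes as given. The remaining two steps prove that formula too.

### Step 3. The filtered data as plane waves

Fix $x\in\Omega$ and let $c=|x-y|$. Take $R=0$ and $w=c^2-i\varepsilon$ in (4), with $\varepsilon>0$. The bracket is now the principal branch of $(t^2-w)^{-1/2}$. Integrating by parts $n-2$ times on the right gives
$$
\int_0^\infty\frac{v(t)\,dt}{\sqrt{t^2-c^2+i\varepsilon}}=\alpha\,(n-2)!\int\frac{g(z)\,dz}{(|z-y|^2-|x-y|^2+i\varepsilon)^{n-1}} .\tag{6}
$$

As $\varepsilon\downarrow0$, the real part of $(t^2-c^2+i\varepsilon)^{-1/2}$ tends to $k_\infty(c,t)$ for $t\ne c$. It is dominated by $|t^2-c^2|^{-1/2}$. Moreover, $\int_0^\infty|v(t)|\,|t^2-c^2|^{-1/2}dt$ is bounded uniformly in $y$, since $c\ge\operatorname{dist}(x,\partial\Omega)$.

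On the right of (6), put $z=x+\rho\theta$ with $\rho>0$ and $\theta\in S$. Then
$$
|z-y|^2-|x-y|^2+i\varepsilon=2\rho\,(\zeta_\varepsilon-\theta\cdot y),\qquad\zeta_\varepsilon=\theta\cdot x+\frac\rho2+\frac{i\varepsilon}{2\rho},
$$
so the Jacobian $\rho^{n-1}$ cancels. Set $\kappa=(n-2)!\,(i/2\pi)^n$. Using (5) and $(-1)^m=-i^n$, we obtain
$$
Q_Tu_g(y,|x-y|)=-\lim_{\varepsilon\downarrow0}\operatorname{Re}\int_S\int_0^\infty\frac{\kappa\,g(x+\rho\theta)}{(\zeta_\varepsilon-\theta\cdot y)^{n-1}}\,d\rho\,d\theta ,\tag{7}
$$
with bounded convergence on $\partial\Omega$.

### Step 4. Integration over the boundary

For $\operatorname{Im}\zeta>0$, the divergence theorem gives
$$
\operatorname{Re}\int_{\partial\Omega}\frac{\kappa\,\nu(y)\,d\sigma(y)}{(\zeta-\theta\cdot y)^{n-1}}=\theta\,G(\theta,\zeta),\qquad G(\theta,\zeta):=\operatorname{Re}\int_\Omega\frac{(n-1)\kappa\,dy}{(\zeta-\theta\cdot y)^n}.\tag{8}
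$$

**Lemma 2.** *The function $G$ extends smoothly to the real points $(\theta,s)\in U$. For $x\in\Omega$,*
$$
K_\Omega f(x)=\frac12\int_S\int_0^\infty f(x+\rho\theta)\,\partial_sG\big(\theta,\theta\cdot x+\tfrac\rho2\big)\,d\rho\,d\theta,\tag{9}
$$
$$
\int_SG(\theta,\theta\cdot x)\,d\theta=1.\tag{10}
$$

*Proof.* Slicing $\Omega$ by hyperplanes gives
$$G(\theta,\zeta)=\operatorname{Re}\Big[(i/2\pi)^n(-\partial_\zeta)^{n-1}\int\frac{A(\theta,p)}{\zeta-p}\,dp\Big].$$
Near a point where $A$ is smooth, this Cauchy integral is smooth up to the real axis. Indeed, a cutoff reduces the claim to smooth compactly supported $A$, for which the integral equals $-i\int_0^\infty e^{i\lambda\zeta}\hat A(\theta,\lambda)\,d\lambda$ with $\hat A$ rapidly decreasing in $\lambda$.

By Plemelj's formula, the boundary value of the Cauchy integral is $\pi HA-i\pi A$. Thus $G=(-1)^m\pi(2\pi)^{-n}\partial_s^{n-1}HA$ on $U$, and (9) is (2) written in polar coordinates.

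For (10), use $(n-1)!\,i^n\mu^{-n}=\int_0^\infty\lambda^{n-1}e^{i\lambda\mu}d\lambda$, valid for $\operatorname{Im}\mu>0$. With $\xi=\lambda\theta$ and $\eta>0$, it gives
$$
\int_SG(\theta,\theta\cdot x+i\eta)\,d\theta=\int_\Omega\Big[(2\pi)^{-n}\int_{\mathbb R^n}e^{i\xi\cdot(x-y)-\eta|\xi|}\,d\xi\Big]dy .
$$
The bracket is the Poisson kernel $P_\eta(x-y)$, an approximate identity [10, Ch. I, §1]. Since $x\in\Omega$, the right side tends to $1$ as $\eta\downarrow0$. ∎

Now multiply (7) by $\nu(y)$ and integrate over $\partial\Omega$. For fixed $\varepsilon$ the integrand is bounded, so we may integrate in $y$ first and apply (8).

If $z=x+\rho\theta\in\operatorname{supp}g$, then $\operatorname{Re}\zeta_\varepsilon=\theta\cdot\frac{x+z}2$. By convexity, $(\theta,\operatorname{Re}\zeta_\varepsilon)$ therefore stays in a compact subset of $U$. Hence $G(\theta,\zeta_\varepsilon)$ is uniformly bounded: by Lemma 2 when $\operatorname{Im}\zeta_\varepsilon\le1$, and by its definition otherwise. Dominated convergence yields
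$$
\int_{\partial\Omega}\nu(y)\,Q_Tu_g(y,|x-y|)\,d\sigma(y)=-\int_S\int_0^\infty\theta\,g(x+\rho\theta)\,G\big(\theta,\theta\cdot x+\tfrac\rho2\big)\,d\rho\,d\theta .\tag{11}
$$

Take $g=\partial_jf$ in the $j$-th component, sum over $j$, and integrate by parts in $\rho$:
$$
\begin{aligned}
&\int_{\partial\Omega}Q_T\partial_\nu u\,(y,|x-y|)\,d\sigma(y)\\
&\qquad=-\int_S\int_0^\infty\partial_\rho\big[f(x+\rho\theta)\big]\,G\big(\theta,\theta\cdot x+\tfrac\rho2\big)\,d\rho\,d\theta\\
&\qquad=f(x)\int_SG(\theta,\theta\cdot x)\,d\theta+\frac12\int_S\int_0^\infty f(x+\rho\theta)\,\partial_sG\big(\theta,\theta\cdot x+\tfrac\rho2\big)\,d\rho\,d\theta .
\end{aligned}\tag{12}
$$
By Lemma 2, this equals $f(x)+K_\Omega f(x)$. Theorem 1 is proved. ∎

## 3. Dirichlet data, ellipsoids and mixed data

The other wave inversion theorems of [1] follow from (7) and (11). Below, (a) and (c) are [1, Theorems 3.3 and 3.4] with the kernel (1), and (b) is due to Haltmeier [5].

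**Corollary 3.** *Under the hypotheses of Theorem 1, the following hold for $x\in\Omega$.*

*(a)* $\displaystyle f(x)=\nabla_x\cdot\int_{\partial\Omega}\nu(y)\,Q_Tu(y,|x-y|)\,d\sigma(y)+K_\Omega f(x)$.

*(b) If $\Omega$ is an ellipsoid, then $K_\Omega f(x)=0$.*

*(c) If $\Omega$ is a ball and $a,b\in\mathbb R$ with $b\neq0$, then*
$$f(x)=\frac1b\int_{\partial\Omega}Q_T(au+b\,\partial_\nu u)(y,|x-y|)\,d\sigma(y).$$

*Proof.* (a) Take the divergence of (11) with $g=f$. The derivative falling on $f$ gives $f+K_\Omega f$, by (12). The derivative falling on $G$ gives $-2K_\Omega f$, by (9).

For (b) and (c), centre $\Omega$ at the origin. For each integer $k\ge1$ there is a constant $c_k>0$ such that
$$J_k(\zeta):=\int_{-1}^1\frac{(1-p^2)^{k/2-1}}{(\zeta-p)^k}\,dp=c_k(\zeta^2-1)^{-k/2}.$$
For real $\zeta>1$ this follows from the substitution $q=(\zeta p-1)/(\zeta-p)$, which gives $c_k=\int_{-1}^1(1-q^2)^{k/2-1}dq$. The identity extends analytically to the upper half-plane. For $|s|<1$, it follows that
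$$|J_k(s+i\eta)|\le c_k(1-s^2)^{-k/2},\qquad J_k(s+i0)=i^{-k}c_k(1-s^2)^{-k/2}.$$
In particular,
$$\operatorname{Re}\big[\kappa J_{n\pm1}(s+i0)\big]=0\qquad(|s|<1).\tag{13}$$

(b) For an ellipsoid, $A(\theta,\cdot)$ is a multiple of $(1-p^2/\ell^2)_+^{(n-1)/2}$, where $\ell=\sup_{y\in\Omega}\theta\cdot y$. So $\partial_sG(\theta,s)$ is a multiple of $\operatorname{Re}[\kappa J_{n+1}(s/\ell+i0)]$, which vanishes on $U$. Now apply (9).

(c) If $\ell$ is the radius, then $\int_{\partial\Omega}(\zeta-\theta\cdot y)^{1-n}d\sigma(y)$ is a positive constant times $J_{n-1}(\zeta/\ell)$. Integrate (7) over $\partial\Omega$. By (13) and dominated convergence,
$$\int_{\partial\Omega}Q_Tu(y,|x-y|)\,d\sigma(y)=0.$$
Combine this with Theorem 1 and (b). ∎

**Odd dimensions.** For odd $n\ge3$, replace $Q_T$ by
$$Q\varphi(y,c)=(-1)^{(n-3)/2}(2\pi)^{-(n-1)/2}\big[(t^{-1}\partial_t)^{(n-3)/2}t^{-1}\varphi\big](y,c).$$
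The solution formula is now $u_g(y,t)=(2\pi)^{-(n-1)/2}\partial_t(t^{-1}\partial_t)^{(n-3)/2}[h(t^2)]$. Since $\operatorname{Re}\frac{i^n}{p+i\varepsilon}=-i^{n+1}\frac{\varepsilon}{p^2+\varepsilon^2}$, we get
$$
Qu_g(y,c)=\frac{i^{n+1}2^{n-2}}{(2\pi)^{n-1}}\,h^{(n-2)}(c^2)=-2^{n-1}\lim_{\varepsilon\downarrow0}\operatorname{Re}\Big[(i/2\pi)^n\int_0^\infty\frac{h^{(n-2)}(s)\,ds}{s-c^2+i\varepsilon}\Big],
$$
with bounded convergence. Integration by parts and polar coordinates, as in Step 3, turn this into (7). If (9) is taken as the definition of $K_\Omega$, nothing after (7) depends on the parity of $n$. So Theorem 1 and Corollary 3 hold for odd $n$ as well, and part (c) is then [1, Theorem 4.1].

## 4. The correction of the kernel is necessary

This section is not used above. Let $k_T^*$ be the kernel printed in [1], that is, (1) with $\arctan(\sqrt{T^2-c^2}/\beta)$ in place of $\arctan(\tau/\beta)$.

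**Proposition 4.** *Let $\Omega\subset\mathbb R^2$ be the unit disc, and let $f\in C_c^\infty(\Omega)$ be nonnegative and not identically zero. With $k_T^*$ in place of $k_T$, the formula of Theorem 1 fails at $x=0$ for all sufficiently large finite $T$.*

*Proof.* Let $W(t)=\int_0^t\int_\Omega u(x,t')\,dx\,dt'$. Then $W'''=\int_\Omega\Delta u\,dx=\int_{\partial\Omega}\partial_\nu u\,d\sigma$. By Theorem 1, the error of the printed formula at the origin is
$$E(T)=\frac1\pi\int_1^T(k_T^*-k_T)(1,t)\,W'''(t)\,dt .$$
The solution formula gives
$$
W(t)=\frac1{2\pi}\int_\Omega\int_{|z-x|<t}\frac{f(z)\,dz\,dx}{\sqrt{t^2-|z-x|^2}}=\frac t{2\pi}\int_{|\xi|<1}\int_\Omega\frac{f(x+t\xi)}{\sqrt{1-|\xi|^2}}\,dx\,d\xi .
$$
The first expression shows that $W^{(j)}(t)=O(t^{-1-j})$ as $t\to\infty$.

With $L=\sqrt{T^2-1}$ and $\beta=\sqrt{t^2-1}$, we have
$$(k_T^*-k_T)(1,t)=\frac2{\pi\beta}\Big(\arcsin\frac\beta L-\arctan\frac\beta L\Big)\qquad(1<t<T).$$
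The function $(\arcsin q-\arctan q)/q^3$ is bounded on $(0,1]$ and tends to $\frac12$ as $q\to0$. Dominated convergence and integration by parts give
$$\lim_{T\to\infty}L^3E(T)=\frac1{\pi^2}\int_1^\infty(t^2-1)W'''(t)\,dt=\frac2{\pi^2}\big(W'(1)-W(1)\big).$$
By the second expression for $W$ and the divergence theorem,
$$W'(1)-W(1)=\frac1{2\pi}\int_{|\xi|<1}\int_{\partial\Omega}\frac{(\xi\cdot y)\,f(y+\xi)}{\sqrt{1-|\xi|^2}}\,d\sigma(y)\,d\xi .$$
If $f(y+\xi)>0$, then $|y+\xi|<1=|y|$, which forces $\xi\cdot y<0$. Such pairs exist: choose $z\ne0$ with $f(z)>0$, and set $y=z/|z|$ and $\xi=z-y$. Hence the limit is strictly negative, and $E(T)<0$ for all large $T$. ∎

## References

Statement numbers refer to the arXiv versions.

[1] F. Dreier and M. Haltmeier, *Photoacoustic inversion formulas using mixed data on finite time intervals*, arXiv:2111.02262.

[2] F. Dreier and M. Haltmeier, *Recovering the initial data of the wave equation from Neumann traces*, SIAM J. Math. Anal. 53 (2021); arXiv:2008.11043. The arXiv version displays the term $K_\Omega f$ with a plus sign. It is quoted in [1] with a minus sign, which (12) confirms.

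[3] F. Dreier and M. Haltmeier, *Explicit inversion formulas for the two-dimensional wave equation from Neumann traces*, SIAM J. Imaging Sci. 13 (2020); arXiv:1905.03460.

[4] D. Finch, M. Haltmeier and Rakesh, *Inversion of spherical means and the wave equation in even dimensions*, SIAM J. Appl. Math. 68 (2007); arXiv:math/0701426.

[5] M. Haltmeier, *Universal inversion formulas for recovering a function from spherical means*, SIAM J. Math. Anal. 46 (2014); arXiv:1206.3424.

[6] F. Natterer, *Photo-acoustic inversion in convex domains*, Inverse Probl. Imaging 6 (2012), 315–320.

[7] V. P. Palamodov, *A uniform reconstruction formula in integral geometry*, Inverse Problems 28 (2012), 065014.

[8] M. Haltmeier, N. Gruber and G. Hwang, *Self-supervised angular deblurring in photoacoustic reconstruction via Noisier2Inverse*, arXiv:2604.15681.

[9] L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.

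[10] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
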